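\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\medskip}
\title{Failure of the Liouville theorem for the stationary fractional Navier-Stokes equations below the sharp exponent $s=\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
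{\bf Abstract:} We study the Liouville problem for the unforced stationary Navier-Stokes equations in $\R^3$ with dissipation $(-\Delta)^s$. For every $0<s<\frac12$ and every $u_\infty\in\R^3$ we construct nonconstant bounded weak solutions which have finite Dirichlet integral and tend to $u_\infty$ at infinity. Together with known results, this shows that the Liouville theorem for bounded weak solutions holds if and only if $s\geq\frac12$, in the range $0<s\leq\frac56$ when $u_\infty=0$ and in the range $0<s<1$ when $u_\infty\neq0$. We also prove that for $\frac13\leq s<\frac12$ every smooth solution in $\dot H^s(\R^3)$ is zero, with no boundedness or decay assumption.

\section{Introduction}
We are concerned with the stationary fractional Navier-Stokes equations
\begin{equation}\label{FNS}
\left\{\begin{array}{ll}
(-\Delta)^s u+\Div(u\otimes u)+\nabla P=0&\text{in }\R^3,\\
\Div u=0&\text{in }\R^3,
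\end{array}\right.
\end{equation}
for a velocity $u$ and a pressure $P$, where $0<s\leq1$. Given a constant vector $u_\infty$, the natural class of solutions is defined by the finiteness of the Dirichlet integral,
\begin{equation}\label{FD}
\int_{\R^3}|(-\Delta)^{\frac s2}(u-u_\infty)|^2dx<\infty,
\end{equation}
and by the condition
\begin{equation}\label{far}
\lim_{|x|\to\infty}u(x)=u_\infty.
\end{equation}
A formal multiplication of \eqref{FNS} by $u-u_\infty$ gives $u\equiv u_\infty$. The Liouville problem asks whether this conclusion is true.

For $s=1$ and $u_\infty=0$ the problem goes back to Leray \cite{Leray} and is open. The answer is positive if $u\in L^{9/2}$, by a theorem of Galdi \cite{Galdi}, and under a number of related hypotheses \cite{CW,KTW,Ser}.

In the fractional case with $u_\infty=0$, smooth solutions were treated under additional integrability assumptions in \cite{WX,Yang,CP}. Lee and Lee \cite{LL} removed these assumptions for $\frac12\leq s<\frac56$. Liu and Tan \cite{LT} proved that a smooth solution satisfying \eqref{FD} and \eqref{far} is constant if $u_\infty=0$ and $\frac12\leq s\leq\frac56$, or if $u_\infty\neq0$ and $\frac12\leq s<1$.

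Our starting point is the work of Tan \cite{Tan}, who studied weak solutions in $\dot H^s$ by localizing the Dirichlet integral in frequency. He proved that they vanish when $s=\frac56$. He reached the same conclusion for $\frac12<s<\frac56$ if the high-frequency part of $u$ is in $\dot B^{1-2s}_{\infty,\infty}$, and for $s=\frac12$ if it is in $L^\infty$. In particular, bounded weak solutions in $\dot H^s$ vanish for $\frac12\leq s\leq\frac56$. We show that this statement is false for every $s<\frac12$.

Nonzero stationary weak solutions in $L^2$ have been built by convex integration. Luo \cite{Luo} treated $s=1$ on $\mathbb T^d$ with $d\geq4$, Cheskidov and Hou \cite{CH} treated $s<\frac{d+1}4$ on $\mathbb T^d$, and Zhao \cite{Zhao} treated $s=1$ on $\R^3$. These theorems do not provide the finite Dirichlet integral, which is the basic hypothesis of the Liouville problem. For the evolution equations, convex integration produces Leray solutions when $s<\frac13$ \cite{CDD,DR}, and nonconservative Euler flows with almost half a derivative in $L^2$ \cite{BMNV,NV}. Those constructions use the time variable in an essential way. To our knowledge, no counterexample to the Liouville theorem for \eqref{FNS}--\eqref{far} has appeared for any $s$.

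We write \eqref{FNS} as a linear system with a pointwise constraint, following De Lellis and Sz\'ekelyhidi \cite{DS}, and we correct the constraint cube by cube. There are three ingredients.

First, four successive families of plane waves make the constraint almost exact in a cube, except in thin layers. We measure a family of cubes $Q$ with sides $d$ by $\sum|Q|d^{-\alpha}$, where $\alpha<1$. This sum controls almost one derivative of $u$ in $L^1$, and thin layers contribute little to it.

Second, the dissipation is the divergence of a stress of order $2s-1<0$. Our perturbations have many vanishing moments, so their stress is the sum of a part supported in the cube and a very small smooth part. The smooth parts are absorbed by one classical solution of a forced problem in $\R^3$.

Third, the stress that stays in the cube is small but fills the cube, and removing it by further large oscillations would destroy \eqref{FD}. Instead we solve the linearized Euler equations in polynomials, which moves the error into thin slabs. This needs a velocity that is bounded away from zero, and the first step supplies one.

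Several of these ideas have precedents. Laminates for the stationary Euler equations are due to Choffrut and Sz\'ekelyhidi \cite{CS}. Fractional regularity was obtained from coverings and interpolation between $L^1$ and $BV$ by R\"uland, Zillinger and Zwicknagl \cite{RZZ} in elasticity. The third step is a spatial analogue of the gluing technique of Isett \cite{Isett} and of Buckmaster, Colombo and Vicol \cite{BCV}.

We regard $\dot H^s(\R^3)$ as a subspace of $L^{\frac6{3-2s}}(\R^3)$. For $u_\infty=0$ the following definition is the one in \cite{Tan}.
\begin{definition}
A divergence free field $u\in u_\infty+\dot H^s(\R^3)$ is a weak solution of \eqref{FNS} if the first equation holds in the sense of distributions for some $P\in\mathcal S'(\R^3)$.
\end{definition}

Our main result is the following.
\begin{theorem}\label{main}
Let $0<s<\frac12$, $2s<\theta<1$ and $u_\infty\in\R^3$, and let $U_0\in C^\infty_0(\R^3)$ be divergence free. For every $\delta>0$ there is a weak solution
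\begin{equation*}
u=u_\infty+U+v
\end{equation*}
of \eqref{FNS}, with $P\in L^\infty(\R^3)$, such that $U\in L^\infty(\R^3)\cap W^{\theta,1}(\R^3)$ has compact support and
\begin{equation}\label{close}
\|U-U_0\|_{H^{-1}}+\|v\|_{H^4}\leq\delta.
\end{equation}
The norm $\|u\|_{L^\infty}$ is bounded independently of $\delta$. In particular $u-u_\infty\in L^\infty\cap H^{\theta/2}$, and $u$ satisfies \eqref{FD} and \eqref{far}.
\end{theorem}
If $\delta<\|U_0\|_{H^{-1}}$, the solution is not constant. This determines the range of validity of the Liouville theorem.
\begin{corollary}[Sharp Liouville type theorem]\label{coro}
Assume that $u_\infty=0$ and $0<s\leq\frac56$, or that $u_\infty\neq0$ and $0<s<1$. Then $u\equiv u_\infty$ is the only bounded weak solution of \eqref{FNS} satisfying \eqref{FD} and \eqref{far} if and only if $s\geq\frac12$.
\end{corollary}
\begin{remark}
The Sobolev regularity in Theorem \ref{main} is optimal. The exponent $\theta/2$ can be arbitrarily close to $\frac12$, while bounded weak solutions in $u_\infty+\dot H^{1/2}$ are constant by Lemma \ref{half}. When $u_\infty=0$, the rescaled solutions $\lambda^{2s-1}u(\lambda x)$ tend to zero in $L^\infty\cap H^s$ as $\lambda\to\infty$. So smallness in this space does not restore uniqueness.
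\end{remark}

Smooth solutions behave differently. For them the exponent $\frac12$ in \cite{LL} can be lowered.
\begin{theorem}[Liouville type theorem]\label{smooth}
Let $\frac13\leq s<\frac12$, and let $u\in\dot H^s(\R^3)\cap C^\infty(\R^3)$ be a weak solution of \eqref{FNS}. Then $u\equiv0$.
\end{theorem}
\begin{remark}
We do not settle the case $u_\infty=0$, $\frac56<s\leq1$, which contains Leray's problem. Nor do we settle the case of unbounded weak solutions with $\frac12\leq s<\frac56$.
\end{remark}

Section 2 fixes the notation and proves four auxiliary lemmas. Section 3 contains the construction, followed by the proofs of the Liouville type theorems.

\section{Preliminaries}
{\bf Notation:} Until the end of Section 3.3 we assume $0<s<\frac12$ and write $\gamma=1-2s$. The space $W^{\theta,1}$ has the norm
\begin{equation*}
\|f\|_{L^1}+\iint\frac{|f(x)-f(x')|}{|x-x'|^{3+\theta}}\,dx\,dx',
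\end{equation*}
so that $L^\infty\cap W^{\theta,1}\subset H^{\theta/2}$. Cubes are open. A partition of a set is a countable family of disjoint dyadic cubes which covers it up to a null set. We denote the Leray projection by $\mathbb P$. For a matrix field $X$ we put $(\Div X)_i=\partial_jX_{ij}$, and $X^\circ$ is its traceless part.

Let $Z$ be the space of pairs $y=(u,\sigma)$, where $u\in\R^3$ and $\sigma$ is a symmetric $3\times3$ matrix. We set
\begin{equation*}
R(y)=\sigma-u\otimes u,\qquad Z_n=\{(u,\sigma)\in Z:\ u\cdot n=0,\ \sigma n=0\}\quad\text{for }|n|=1.
\end{equation*}
A $Z$-valued field is called \emph{solenoidal} if both components are divergence free.

For a bounded, compactly supported, divergence free field $w$, define
\begin{equation*}
\mathcal Vw=(-\Delta)^{s-1}(\nabla w+\nabla w^T)=K*w.
\end{equation*}
The kernel $K$ is smooth away from the origin and homogeneous of degree $\gamma-3$. Since $0<\gamma<1$, we have
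\begin{equation}\label{V}
\Div\mathcal Vw=-(-\Delta)^sw,\qquad|\mathcal Vw(x)-\mathcal Vw(x')|\leq C\|w\|_{L^\infty}|x-x'|^\gamma.
\end{equation}

We begin with the forced problem for small smooth data.
\begin{lemma}\label{small}
Let $m\geq4$ be an integer. For every matrix field $G$ with $\|G\|_{H^{m+1}}$ small enough, there are a divergence free $v=v(G)\in H^m$ and $q\in H^m$ such that
\begin{equation}\label{forced}
(-\Delta)^sv+(u_\infty+v)\cdot\nabla v+\nabla q=\Div G.
\end{equation}
Moreover,
\begin{equation*}
\|v(G)\|_{H^m}\leq C\|G\|_{H^{m+1}},\qquad\|v(G)-v(G')\|_{H^{m-1}}\leq C\|G-G'\|_{H^{m+1}}.
\end{equation*}
\end{lemma}
{\bf Proof.} Let $a$ be divergence free and small in $H^m$. Consider the linear problem
\begin{equation}\label{lin}
(-\Delta)^sv+u_\infty\cdot\nabla v=\mathbb P\Div(G-v\otimes a).
\end{equation}
Let $j\in\{m-1,m\}$ and suppose that $v\in H^{j+1}$ is a solution. The symbol on the left has modulus at least $|\xi|^{2s}$, and $2s<1$. Hence
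\begin{equation*}
\|v\|_{L^2}\leq C\big(\|G\|_{L^2}+\|\Div G\|_{L^2}+\|a\|_{H^m}\|v\|_{H^1}\big).
\end{equation*}
The energy estimate for derivatives of order $j$, with the usual commutator bound, gives
\begin{equation*}
\|v\|_{\dot H^{j+s}}^2\leq C\|a\|_{H^m}\|v\|_{H^j}^2+C\|\Div G\|_{H^j}\|v\|_{H^j}.
\end{equation*}
For small $a$ these two inequalities imply
\begin{equation}\label{apriori}
\|v\|_{H^j}\leq C\big(\|G\|_{L^2}+\|\Div G\|_{H^j}\big).
\end{equation}
The same bound holds if $\mathbb P$ is composed with the projection on $\{|\xi|\leq k\}$. After inversion of the left side, the truncated problem is an equation for a bounded operator on band-limited $L^2$ fields. It is solvable by \eqref{apriori} and the method of continuity along $ta$, $0\leq t\leq1$. Letting $k\to\infty$, we get a solution of \eqref{lin} which satisfies \eqref{apriori} with $j=m$.

If $v,v'\in H^m$ correspond to $(a,G)$ and $(a',G')$, then \eqref{apriori} with $j=m-1$ yields
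\begin{equation*}
\|v-v'\|_{H^{m-1}}\leq C\|G-G'\|_{H^m}+C\|v'\|_{H^m}\|a-a'\|_{H^{m-1}}.
\end{equation*}
Thus $a\mapsto v$ is a contraction of a small closed ball of $H^m$ in the $H^{m-1}$ metric, in which that ball is complete. The fixed point satisfies both estimates, and $q=\Delta^{-1}\Div\Div(G-v\otimes v)$.\qed

Next we introduce potentials. For a $Z$-valued field $(a,A)$ put
\begin{equation*}
\mathcal L(a,A)=(-\curl\curl a,\ \inc A),\qquad(\inc A)_{ij}=\epsilon_{ipq}\epsilon_{jkl}\partial_p\partial_kA_{ql}.
\end{equation*}
The field $\mathcal L(a,A)$ is always solenoidal.
\begin{lemma}\label{poly}
Let $Q$ be a cube and $J$ a positive integer. The constants below depend only on $J$.

(i) For each unit vector $n$ there is a linear map $y\mapsto y^\sharp$ from $Z_n$ to $Z$ such that $|y^\sharp|\leq|y|$ and $\mathcal L[f(n\cdot x)y^\sharp]=f''(n\cdot x)y$ for all $f$.

(ii) Every solenoidal polynomial $\pi$ of degree at most $J$ is a sum of at most $C$ terms $f_i(n_i\cdot x)$. Here $f_i:\R\to Z_{n_i}$ is a polynomial of degree at most $J$, and $\sup_Q|f_i(n_i\cdot x)|\leq C\sup_Q|\pi|$.

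(iii) Let $V\in\R^3$ with $|V|\geq1$, and let $X$ be a symmetric matrix polynomial of degree at most $J$. There is a solenoidal polynomial $(w,\tau)$ of degree at most $J$ with
\begin{equation*}
(\tau-V\otimes w-w\otimes V+X)^\circ=0,\qquad\sup_Q|(w,\tau)|\leq C\sup_Q|X|.
\end{equation*}
\end{lemma}
{\bf Proof.} By translation and scaling we may take $Q$ to be the unit cube centered at $0$.

(i) Let $W$ be the matrix of $\xi\mapsto n\times\xi$. Then $\inc(f(n\cdot x)A)=f''WAW^T$ and $WW^T=I-n\otimes n$. So we can take $(u,\sigma)^\sharp=(u,W^T\sigma W)$.

(ii) We first show that $\pi=(w,\tau)$ is the image of a polynomial under $\mathcal L$. A divergence free polynomial is the curl of a polynomial, which can be made divergence free by subtracting a gradient. Applying this twice handles $w$. Applying it to the rows of $\tau$ gives $\tau_{ij}=\epsilon_{jkl}\partial_kB_{il}$. The symmetry of $\tau$ says that the columns of $B-(\tr B)I$ are divergence free, so $B_{il}-\delta_{il}\tr B=\epsilon_{ipq}\partial_pA_{ql}$ for some polynomial $A$. Then $\tau-\inc A$ is antisymmetric, and therefore $\tau=\inc\frac12(A+A^T)$.

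Polynomials are spanned by the powers $(n\cdot x)^j$. Applying $\mathcal L$, we see that the solenoidal polynomials of degree at most $J$ are spanned by the fields $(n\cdot x)^jy$ with $y\in Z_n$ and $j\leq J$. It remains to expand $\pi$ in a fixed basis of such fields.

(iii) Using fixed linear right inverses on homogeneous polynomials, solve $\Delta q=\Div\Div X$ and then $\curl b=\Div X-\nabla q$. Let $b'$ solve $V\cdot\nabla b'=b$ with $b'=0$ on $V^\perp$. Then $w=\curl b'$ and $\tau=V\otimes w+w\otimes V+qI-X$ have the required properties, since $\sup_Q|w|\leq C|V|^{-1}\sup_Q|X|$.\qed

Given $E\geq2$, we define on $Z$ the function
\begin{equation}\label{F}
F(y)=\min\{\lambda_{\min}(R(y)),\ \tr\sigma-2E,\ 4E-\tr\sigma\}.
\end{equation}
It is concave and locally Lipschitz. The set $\{F\geq0\}$ is compact, and $|u|^2\leq4E$ on it. For $0<p\leq\frac12$ and $r=0,1,2,3$ let
\begin{equation*}
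\mathcal K_r(p)=\{y:\ F(y)\geq p,\ \operatorname{rank}(R(y)-pI)\leq r\}.
\end{equation*}
On $\mathcal K_0(p)$ we have
\begin{equation}\label{K0}
R(y)^\circ=0,\qquad|u|^2=\tr\sigma-3p\geq3.
\end{equation}
The next lemma is a form of the lamination property in \cite{CS}.
\begin{lemma}\label{split}
If $r\geq1$, every $y\in\mathcal K_r(p)$ is a convex combination of two points $y_\pm\in\mathcal K_{r-1}(p)$ such that $y_+-y_-\in Z_n$ for some $n$.
\end{lemma}
{\bf Proof.} We may assume $y\notin\mathcal K_{r-1}(p)$. Write $R(y)-pI=\xi\otimes\xi+R'$, where $\xi\neq0$ and $R'\geq0$ has rank $r-1$. Let $t_\pm$ be the roots of $|\xi|^2t^2+2(u\cdot\xi)t-|\xi|^2=0$, and put
\begin{equation*}
u_\pm=u+t_\pm\xi,\qquad y_\pm=(u_\pm,\ u_\pm\otimes u_\pm+pI+R').
\end{equation*}
Since $|u_\pm|^2=|u|^2+|\xi|^2$, the trace is unchanged and $y_\pm\in\mathcal K_{r-1}(p)$. Since $t_+t_-=-1$, there is a probability measure on $\{t_+,t_-\}$ with mean $0$, and its second moment is $1$. The corresponding average of $y_\pm$ is $y$. Finally, take $n$ orthogonal to $u$ and $\xi$.\qed

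Our perturbations are built from the following functions of one variable. The integers $M$ and $N$ will be fixed in Section 3.
\begin{definition}
Let $0<a\leq A$ and $\lambda>0$. A function $h:\R\to Z_n$ is an $(a,A,\lambda)$-profile if the following hold. It is smooth outside a set of break points, of which there are at most $6M$ in any interval of length $\lambda$. It satisfies $|h|\leq A$. It equals $H^{(M)}$ for some $H\in W^{M,\infty}(\R;Z_n)$ such that, outside the break points,
\begin{equation*}
|H^{(j)}|\leq a\lambda^{M-j}\qquad\text{for }0\leq j\leq M+N,\ j\neq M.
\end{equation*}
\end{definition}
A $\lambda$-periodic step function with two steps per period, mean zero and $|h|\leq A$ is an $(A,A,\lambda)$-profile, as one sees by taking periodic primitives.

For a second example, divide $\R$ into the intervals $[k\lambda,(k+1)\lambda]$, and divide each of them into $M$ equal parts. Shrink each part about its center by a factor $t\in(0,1]$. We call the resulting intervals \emph{$t$-intervals}.
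\begin{lemma}\label{profile}
Let $f:\R\to Z_n$ be a polynomial of degree at most $J$, with $|f|\leq a$ on an interval $I_0$ of length at least $\lambda$. There is a function $f^{[t]}$, constant on each $t$-interval and zero elsewhere, such that $f-f^{[t]}$ agrees on $I_0$ with a $(Ca,Ca/t,\lambda)$-profile. The break points are the points of $\lambda\mathbb Z$ and the endpoints of the $t$-intervals. The constant depends only on $J$, $M$ and $N$.
\end{lemma}
{\bf Proof.} Let $I=[k\lambda,(k+1)\lambda]$ meet $I_0$. Then $|f^{(j)}|\leq Ca\lambda^{-j}$ on $I$. A polynomial of degree less than $M$ with zero average on each of the $M$ $t$-intervals in $I$ has $M$ roots, so it vanishes. This remains true for $t=0$, with values at the centers in place of averages. By compactness, the corresponding matrix for the unit interval is invertible uniformly in $t\in[0,1]$.

We can therefore choose $f^{[t]}$ on $I$, with $|f^{[t]}|\leq Ca/t$, so that $h=f-f^{[t]}$ is orthogonal on $I$ to the polynomials of degree less than $M$. Then $\int_I|h|\leq Ca\lambda$. The first $M$ primitives of $h$, taken from the left endpoint of $I$, vanish at the right endpoint as well. On the intervals which miss $I_0$ we set $h=0$.\qed

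\section{Proofs of results}
We first fix the parameters of the construction. Put
\begin{equation*}
\mu=\frac{1-\theta}4,\qquad\alpha=\theta+\mu=1-3\mu.
\end{equation*}
For $\ep>0$ define $S_0=0$ and
\begin{equation}\label{kappa}
\kappa_i=\frac{S_{i-1}+8\ep}\mu,\qquad S_i=S_{i-1}+\kappa_i+6\ep,\qquad i=1,2,3,4.
\end{equation}
These numbers are fixed multiples of $\ep$. We choose $\ep$ so that $1/\ep$ is an integer and
\begin{equation}\label{S4}
S_4\leq\frac{\gamma\mu}8.
\end{equation}
Then $2\ep\leq\kappa_i\leq\frac12$, $3\ep\leq\frac\mu2$ and $\ep\leq\frac\gamma4$. Finally, let
\begin{equation*}
L=\frac1\ep+2,\qquad N=\frac L\ep,\qquad M=\frac2\ep(2N+L+14).
\end{equation*}
Constants may depend on these parameters and on $E$, but never on the cube under consideration. The sides of cubes $Q$ and $Q'$ are denoted by $d$ and $d'$.

\subsection{Inserting plane waves in a cube}
\begin{lemma}\label{insert}
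Fix $C_0$ and let $d$ be small enough. Let $Q$ be a dyadic cube of side $d$, let $2\ep\leq\kappa\leq\frac12$, and let $\lambda$ be the power of $2$ with $\frac12d^{1+\kappa}<\lambda\leq d^{1+\kappa}$. Let $h(x)=\sum_ih_i(n_i\cdot x)$, where the sum has at most $C_0$ terms and each $h_i:\R\to Z_{n_i}$ is an $(a,A,\lambda)$-profile with $A\leq C_0$. Let $\Pi$ be the union of the planes on which some $n_i\cdot x$ is a break point of $h_i$, and put
\begin{equation*}
\rho(x)=\min\{\lambda,\dist(x,\Pi)\}.
\end{equation*}
Then there are a solenoidal field $\zeta=(w,\tau)$, a vector field $\Psi$, symmetric matrix fields $T$ and $G$, and a partition $\mathcal F$ of $Q$ into inner cubes and boundary cubes, with the following properties.

(i) The fields $\zeta$, $\Psi$ and $T$ are supported in $Q$. We have $w=\curl\Psi$, $\mathcal Vw=T+G$, and
\begin{gather*}
|\Psi|\leq d,\qquad|T|\leq CAd^\gamma,\\
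\|G\|_{H^{N+4}}\leq d^{L+1}|Q|,\qquad\|\zeta\|_{W^{\theta,1}}\leq CA|Q|d^{-\theta-\kappa}.
\end{gather*}

(ii) We have $|\zeta-\chi h|\leq Cad^\ep$ for a function $0\leq\chi\leq1$, and $\zeta=h$ on the inner cubes.

(iii) Each $Q'\in\mathcal F$ misses $\Pi$ and has $d'\leq d^{1+2\ep}$. On $Q'$,
\begin{equation*}
|\nabla^j\zeta|+|\nabla^jT|\leq\tfrac14(d')^{-j(1-\ep)}\qquad\text{for }1\leq j\leq N.
\end{equation*}

(iv) For $0\leq\beta\leq1-\mu$ and $0<t\leq1$,
\begin{align}
\sum_{Q'\in\mathcal F,\ Q'\subset\{\rho\leq t\lambda\}}|Q'|(d')^{-\beta}&\leq t^{1-\beta-3\ep}\,d^{-\kappa-6\ep}\,|Q|d^{-\beta},\label{all}\\
\sum_{Q'\text{ boundary}}|Q'|(d')^{-\beta}&\leq d^{\kappa\mu-7\ep}\,|Q|d^{-\beta}.\label{bd}
\end{align}
For $t=1$ the first sum runs over all of $\mathcal F$.
\end{lemma}
{\bf Proof.} Put $b=\lambda d^{-\ep}$, so that $d^2\leq b\leq d^{1+\ep}$. Choose $\chi\in C_0^\infty(Q;[0,1])$ which vanishes within distance $2b$ of $\partial Q$, equals $1$ at distance at least $3b$ from $\partial Q$, and satisfies $|\nabla^j\chi|\leq C_jb^{-j}$. With $h_i=H_i^{(M)}$, define
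\begin{equation*}
Y=\chi\sum_iH_i^\sharp(n_i\cdot x),\qquad\zeta=\mathcal L\Delta^{\frac M2-1}Y.
\end{equation*}
By Lemma \ref{poly}(i), the terms in which no derivative falls on $\chi$ add up to $\chi h$. The other terms are bounded by $Ca\lambda/b=Cad^\ep$. In the same way, $w=\curl\Psi$ with $|\Psi|\leq Ca\lambda\leq d$, and
\begin{equation}\label{dzeta}
|\nabla^j\zeta|\leq CA\lambda^{-j}\quad\text{outside }\Pi,\qquad0\leq j\leq N.
\end{equation}
The area of $\Pi\cap Q$ is at most $C|Q|/\lambda$. So the total variation of $\zeta$ is at most $CA|Q|/\lambda$, and
\begin{equation*}
\|\zeta(\cdot+x)-\zeta\|_{L^1}\leq CA|Q|\min\{1,|x|/\lambda\}.
\end{equation*}
Integration in $x$ gives $\|\zeta\|_{W^{\theta,1}}\leq CA|Q|\lambda^{-\theta}\leq CA|Q|d^{-\theta-\kappa}$.

Let $\psi\in C_0^\infty(\{|x|<1\})$ equal $1$ for $|x|\leq\frac12$. Set $K_b=\psi(\cdot/b)K$ and
\begin{equation*}
T=K_b*w,\qquad G=(K-K_b)*w.
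\end{equation*}
Then $T$ is supported in $Q$ and $|T|\leq CAb^\gamma\leq CAd^\gamma$. In $G$ we move the $M$ derivatives from $Y$ to the kernel. Since $\|\nabla^j(K-K_b)\|_{L^2}\leq C_jb^{-j-2}$ and $\|Y\|_{L^1}\leq C\lambda^M|Q|$, we obtain
\begin{equation*}
\|G\|_{H^{N+4}}\leq C\lambda^Mb^{-M-N-6}|Q|\leq Cd^{\ep M-2N-12}|Q|\leq d^{L+1}|Q|.
\end{equation*}
This proves (i).

To differentiate $T$ near a point $x\notin\Pi$, split $K_b$ with the cutoff $\psi(2\,\cdot/\rho(x))$. In the part near the origin we put the derivatives on $w$ and use \eqref{dzeta}. In the other part we put them on the kernel. The result is
\begin{equation}\label{dT}
|\nabla^jT(x)|\leq CA\rho(x)^{-j},\qquad1\leq j\leq N.
\end{equation}

Let $\mathcal F$ consist of the maximal dyadic cubes $Q'\subset Q$ with $(d')^{1-2\ep}\leq\inf_{Q'}\rho$. This is a partition of $Q$, and $d'\leq\lambda$. For small $d$, (iii) follows from \eqref{dzeta} and \eqref{dT}. Call the dyadic subcubes of $Q$ of side $\lambda$ blocks. We declare $Q'$ a boundary cube if its block comes within distance $3b$ of $\partial Q$, and an inner cube otherwise. Then (ii) holds.

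Since $\rho$ is $1$-Lipschitz, maximality gives $\rho\leq C(d')^{1-2\ep}$ on $Q'$. Hence $(d')^{-\beta}\leq C\rho^{-\beta-3\ep}$ on $Q'$. Only boundedly many planes of $\Pi$ come within distance $\lambda$ of a block $B$, so $|B\cap\{\rho\leq t\lambda\}|\leq Ct|B|$ for all $0<t\leq1$. As $\beta+3\ep\leq1-\frac\mu2$, it follows that
\begin{equation*}
\int_{B\cap\{\rho\leq t\lambda\}}\rho^{-\beta-3\ep}dx\leq Ct^{1-\beta-3\ep}\lambda^{-\beta-3\ep}|B|\leq Ct^{1-\beta-3\ep}d^{-\beta-\kappa\beta-5\ep}|B|.
\end{equation*}
Summing over all blocks gives \eqref{all}. The blocks which contain boundary cubes have total volume at most $Cbd^2\leq Cd^{\kappa-\ep}|Q|$. Summing over them, with $t=1$, gives \eqref{bd}.\qed

\subsection{Refining a cube}
A \emph{labelled cube} is a dyadic cube $Q$ together with a number $e\in(0,1]$. Its \emph{cost} is
\begin{equation*}
c(Q)=|Q|\,d^{-\alpha}e^\mu.
\end{equation*}
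The label records how well the constraint $R(y)^\circ=0$ is satisfied on $Q$.
\begin{definition}
Let $z$ and $g$ be $Z$-valued fields, with $z$ solenoidal, and write $y=z+g=(u,\sigma)$. A labelled cube $Q$ is admissible for $(z,g)$ if $z,g\in C^N(Q)$ and the following hold on $Q$:
\begin{itemize}
\item[(A1)] $|\nabla^jz|+|\nabla^jg|\leq d^{-j(1-\ep)}$ for $1\leq j\leq N$;
\item[(A2)] $F(y)\geq d^{\ep/2}$;
\item[(A3)] if $e<1$, then $e\geq d^{1/\ep}$, $|u|\geq1+d^{\ep/2}$ and $|R(y)^\circ|\leq ed^{\gamma/2}$.
\end{itemize}
\end{definition}
The main step of the construction replaces an admissible cube by admissible cubes of at most half the total cost.
\begin{proposition}\label{refine}
Fix $C_*$ and let $d$ be small enough. Let $Q$ be admissible for $(z,g)$, and assume that the oscillation of $g$ on $Q$ is at most $C_*d^\gamma$. Then there are bounded fields $\zeta=(w,\tau)$, $\Psi$ and $T$ vanishing outside $Q$, and a field $G$, such that $\zeta$ is solenoidal, $w=\curl\Psi$, $\mathcal Vw=T+G$, and
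\begin{equation}\label{sizes}
|\Psi|\leq4d,\qquad\|G\|_{H^{N+4}}\leq4d^{L+1}|Q|,\qquad\|\zeta\|_{W^{\theta,1}}\leq c(Q).
\end{equation}
Moreover, there is a partition of $Q$ into labelled cubes $Q'$, with $d'\leq d/2$ and
\begin{equation}\label{halve}
\sum c(Q')\leq\tfrac12c(Q),
\end{equation}
each of which is admissible for $(z+\zeta,\ g+(0,T)+\phi)$ whenever $\|\phi\|_{C^N(\R^3)}\leq d^L$.
\end{proposition}
{\bf Proof.} Let $x_0$ be the center of $Q$, and write $y'=y+\zeta+(0,T)+\phi$ for the new state. By (A1), the fields $z$ and $g$ oscillate by at most $Cd^\ep$ on $Q$. They differ from their Taylor polynomials of degree $N-1$ at $x_0$ by at most $Cd^{\ep N}=Cd^L$.

All new cubes will come from Lemma \ref{insert}. Thus $d'\leq d^{1+2\ep}$, and for small $d$,
\begin{equation}\label{room}
d^{-j(1-\ep)}\leq\tfrac14(d')^{-j(1-\ep)}\quad(j\geq1),\qquad(d')^{\ep/2}\leq\tfrac14d^{\ep/2}.
\end{equation}
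By \eqref{room} and Lemma \ref{insert}(iii), after each application of that lemma (A1) holds on the new cubes with an extra factor $\frac12$. This leaves room for $\phi$. We therefore need only check (A2), (A3), \eqref{sizes} and \eqref{halve}.

\medskip
{\bf Case 1: $e=1$.} We apply Lemma \ref{insert} in four rounds, with $\kappa=\kappa_i$ in round $i$. Put $p=\frac12d^{\ep/2}$.

The first round makes $z$ almost piecewise constant. Let $\pi$ be the Taylor polynomial of $z(x_0)-z$. It is solenoidal, and $|\pi|\leq Cd^\ep$ on $Q$. Decompose it by Lemma \ref{poly}(ii) and use Lemma \ref{profile} with $t=1$. This gives a sum of profiles, with $a=A=Cd^\ep$, which on $Q$ equals
\begin{equation*}
h=\pi-\sum_jf_j^{[1]}(n_j\cdot x).
\end{equation*}
Insert $h$ in $Q$ by Lemma \ref{insert}. The state changes by at most $Cd^\ep$. On an inner cube, the new state is within $Cd^\gamma$ of the constant
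\begin{equation*}
\bar y=y(x_0)-\sum_jf_j^{[1]}(n_j\cdot x).
\end{equation*}
Here we have used the Taylor estimate, the bound for $T$ and the hypothesis on $g$. Since $F(\bar y)\geq d^{\ep/2}-Cd^\ep\geq p$, we have $\bar y\in\mathcal K_3(p)$.

In round $i=2,3,4$ we treat every inner cube of round $i-1$. On such a cube the state is within $Cd^\gamma$ of a constant $\bar y\in\mathcal K_{5-i}(p)$. Let $y_\pm\in\mathcal K_{4-i}(p)$ and $n$ be given by Lemma \ref{split}. We insert the periodic step function of mean zero with values $y_\pm-\bar y\in Z_n$. Its period is the number $\lambda$ that Lemma \ref{insert} assigns to this cube. On each new inner cube the state is within $Cd^\gamma$ of $y_+$ or of $y_-$. On the new boundary cubes it is within $Cd^\ep$ of the segment $[y_-,y_+]$, on which $F\geq p$ by concavity.

Let $\zeta,\Psi,T,G$ be the sums of the fields from all these insertions. The final partition consists of the boundary cubes of the four rounds and the inner cubes of round four. On all of them $F(y')\geq p-Cd^\ep$, so (A2) follows from \eqref{room}. We give the boundary cubes the label $1$, and the inner cubes of round four the label
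\begin{equation*}
e'=\min\{1,\ d^{3\gamma/4}(d')^{-\gamma/2}\}\geq d^{\gamma/4}\geq(d')^{1/\ep}.
\end{equation*}
On the latter, \eqref{K0} shows that $|R(y')^\circ|\leq Cd^\gamma\leq d^{3\gamma/4}$ and that the speed is at least $\sqrt3-Cd^\gamma$. Hence (A3) holds.

We now estimate the cost. Let $\mathcal F_i$ be the family of all cubes produced in round $i$, and let $\mathcal F_0=\{Q\}$. Iterating \eqref{all} with $t=1$, we get
\begin{equation}\label{rounds}
\sum_{Q'\in\mathcal F_i}|Q'|(d')^{-\beta}\leq|Q|d^{-\beta-S_i}\qquad\text{for }0\leq\beta\leq1-\mu-S_i.
\end{equation}
By \eqref{bd}, \eqref{rounds} and \eqref{kappa}, the boundary cubes of round $i$ cost at most
\begin{equation*}
d^{\kappa_i\mu-7\ep}\sum_{Q'\in\mathcal F_{i-1}}|Q'|(d')^{-\alpha}\leq d^{\kappa_i\mu-7\ep-S_{i-1}}c(Q)=d^\ep c(Q).
\end{equation*}
By \eqref{rounds} and \eqref{S4}, the inner cubes of round four cost at most
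\begin{equation*}
d^{3\gamma\mu/4}\sum_{Q'\in\mathcal F_4}|Q'|(d')^{-\alpha-\gamma\mu/2}\leq d^{\gamma\mu/4-S_4}c(Q)\leq d^{\gamma\mu/8}c(Q).
\end{equation*}
This proves \eqref{halve}. Lemma \ref{insert}(i) and \eqref{rounds} give
\begin{equation*}
\|\zeta\|_{W^{\theta,1}}\leq C\sum_{i=1}^4\sum_{Q'\in\mathcal F_{i-1}}|Q'|(d')^{-\theta-\kappa_i}\leq C|Q|d^{-\theta-S_4}\leq c(Q).
\end{equation*}
The cubes treated in one round are disjoint. This gives the other two bounds in \eqref{sizes}. It also shows that the series for $\zeta,\Psi,T$ converge boundedly and in $L^1$, and that the series for $G$ converges in $H^{N+4}$. So the linear identities pass to the sums.

\medskip
{\bf Case 2: $e<1$.} Put $\eta=ed^{\gamma/2}$. By (A3) we have $d^L\leq\eta d$. We claim that there is a solenoidal polynomial $\pi$ of bounded degree such that
\begin{equation}\label{newton}
|\pi|\leq C\eta,\qquad|R(y+\pi)^\circ|\leq C\eta d\qquad\text{on }Q.
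\end{equation}
Let $V=u(x_0)$, so that $|V|\geq1$. Start from the Taylor polynomial $\tilde y=(\tilde u,\tilde\sigma)$ of $y$. It satisfies $|\tilde y-y|\leq C\eta d$, $|\tilde u-V|\leq Cd^\ep$ and $|R(\tilde y)^\circ|\leq C\eta$. If $(\tilde w,\tilde\tau)$ is given by Lemma \ref{poly}(iii) with $X=R(\tilde y)^\circ$, then
\begin{equation*}
R\big(\tilde y+(\tilde w,\tilde\tau)\big)^\circ=-\big[(\tilde u-V)\otimes\tilde w+\tilde w\otimes(\tilde u-V)+\tilde w\otimes\tilde w\big]^\circ.
\end{equation*}
Since $\eta\leq d^\ep$, the supremum of the error on $Q$ has been multiplied by at most $Cd^\ep$, and the velocity is still within $Cd^\ep$ of $V$. We perform this step $1/\ep$ times and let $\pi$ be the sum of the corrections. The degree at most doubles at each step. This proves \eqref{newton}.

Decompose $\pi$ by Lemma \ref{poly}(ii), and use Lemma \ref{profile} with $t=d^{\gamma/4}$. We obtain a sum of profiles, with $a=C\eta$ and $A=C\eta/t=Ced^{\gamma/4}$, which on $Q$ equals
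\begin{equation*}
h=\pi-\sum_jf_j^{[t]}(n_j\cdot x).
\end{equation*}
Insert it in $Q$ with $\kappa=\kappa_1$. Then \eqref{sizes} holds, because $Ce|Q|d^{-\theta-\kappa_1}\leq c(Q)$. Since $|y'-y|\leq Cd^\ep$, condition (A2) and the lower bound for the speed in (A3) follow from \eqref{room}.

Call $Q'\in\mathcal F$ a \emph{slab cube} if, for some $j$, the values of $n_j\cdot x$ on $Q'$ lie in a $t$-interval. Slab cubes are contained in $\{\rho\leq t\lambda\}$, and $h=\pi$ on all other cubes. Note that $|T|+|\phi|\leq C\eta d^{3\gamma/4}$. So Lemma \ref{insert}(ii) and \eqref{newton} give $|R(y')^\circ|\leq\eta'$ on $Q'$, where, for a constant $C_1\geq1$,
\begin{equation*}
\eta'=\left\{\begin{array}{ll}
C_1\eta/t&\text{on slab cubes},\\
C_1\eta&\text{on the other boundary cubes},\\
C_1\eta d^{3\gamma/4}&\text{on the other inner cubes}.
\end{array}\right.
\end{equation*}
We set $e'=\min\{1,\eta'(d')^{-\gamma/2}\}$. Then $e'\geq ed\geq d^{1+1/\ep}\geq(d')^{1/\ep}$, and (A3) holds.

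Finally, let $\beta=\alpha+\gamma\mu/2$. We have
\begin{equation*}
c(Q)=|Q|d^{-\beta}\eta^\mu,\qquad c(Q')\leq|Q'|(d')^{-\beta}(\eta')^\mu,\qquad1-\beta-3\ep\geq2\mu.
\end{equation*}
Applying \eqref{all} and \eqref{bd} to the three kinds of cubes, we find
\begin{equation*}
\sum c(Q')\leq C\big(t^{-\mu}t^{2\mu}d^{-S_1}+d^\ep+d^{3\gamma\mu/4-S_1}\big)c(Q)\leq C\big(d^{\gamma\mu/8}+d^\ep\big)c(Q).
\end{equation*}
This proves \eqref{halve} for small $d$.\qed

\subsection{Construction of the solutions}
{\bf Proof of Theorem \ref{main}.} For small $G\in H^{N+4}$, let $v(G)$ be given by Lemma \ref{small} with $m=N+3$. Put
\begin{equation*}
\Phi(G)=\big(u_\infty+v(G),\ (u_\infty+v(G))\otimes(u_\infty+v(G))\big).
\end{equation*}
Choose $\delta_1>0$ so that, for $\|G\|_{H^{N+4}}\leq2\delta_1$, the lemma applies and
\begin{equation*}
\|G\|_{C^1}+\|v(G)\|_{C^N}\leq1,\qquad\|v(G)\|_{H^4}\leq\delta/2.
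\end{equation*}
Since $H^{N+2}\subset C^N$, on this ball we have
\begin{equation}\label{Lip}
\|\Phi(G)-\Phi(G')\|_{C^N}\leq C\|G-G'\|_{H^{N+4}}.
\end{equation}

{\bf Step 1: the initial state.} The field $\mathcal VU_0$ belongs to every $H^m$. So we can choose a cube $\Omega=(-l,l)^3$, $l\in\mathbb N$, containing the support of $U_0$, and a cutoff $\chi_0\in C_0^\infty(\Omega;[0,1])$, such that
\begin{equation*}
T_*=\chi_0\mathcal VU_0,\qquad G_*=(1-\chi_0)\mathcal VU_0
\end{equation*}
satisfy $\|G_*\|_{H^{N+4}}\leq\delta_1$. Let $z_*=(U_0,EI)$. We fix $E$ in \eqref{F} so large that
\begin{equation*}
F\big(z_*+(0,T_*)+\Phi(G_*)\big)\geq1\quad\text{in }\R^3.
\end{equation*}
This choice depends only on $s$, $u_\infty$ and $U_0$.

{\bf Step 2: the iteration.} Let $k_0$ be a large integer. For $k\geq k_0$ we construct a solenoidal field $z_k=(U_k,\Sigma_k)$, symmetric matrix fields $T_k$ and $G_k$, and a partition $\mathcal Q_k$ of $\Omega$ into labelled cubes of side at most $2^{-k}$. With
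\begin{equation*}
g_k=(0,T_k)+\Phi(G_k),\qquad y_k=z_k+g_k,
\end{equation*}
they will have the following properties:
\begin{itemize}
\item[(a)] $\mathcal VU_k=T_k+G_k$ and $\|G_k\|_{H^{N+4}}\leq2\delta_1$;
\item[(b)] $z_k=(0,EI)$ and $T_k=0$ outside $\Omega$;
\item[(c)] every cube of $\mathcal Q_k$ is admissible for $(z_k,g_k+\phi)$ whenever $\|\phi\|_{C^N}\leq2^{-kL}$.
\end{itemize}
For $k=k_0$ we take $z_*,T_*,G_*$ and all dyadic cubes of side $2^{-k_0}$ in $\Omega$, with label $1$. These fields are bounded in $C^N$ and do not depend on $k_0$, so (c) holds when $k_0$ is large.

Suppose that stage $k$ has been constructed. By (A2) and (b), $|U_k|\leq2\sqrt E+|u_\infty|+1$ almost everywhere. By (a) and \eqref{V}, $g_k$ then satisfies the oscillation hypothesis of Proposition \ref{refine}, with $C_*$ independent of $k$ and $k_0$. We apply the proposition to each cube of $\mathcal Q_k$ whose side is exactly $2^{-k}$. We add the resulting fields $\zeta,T,G$ to $z_k,T_k,G_k$, and we replace each such cube by its partition. This defines stage $k+1$.

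By \eqref{sizes},
\begin{equation}\label{dG}
\|G_{k+1}-G_k\|_{H^{N+4}}\leq4|\Omega|2^{-k(L+1)}.
\end{equation}
For large $k_0$ the sum of these bounds is less than $\delta_1$. Thus (a) and (b) persist. The fields $\zeta$ and $T$ created in one cube vanish in all the others, so different cubes interact only through $\Phi$. By \eqref{Lip} and \eqref{dG}, for large $k_0$,
\begin{equation*}
\|\Phi(G_{k+1})-\Phi(G_k)\|_{C^N}+2^{-(k+1)L}\leq2^{-kL}.
\end{equation*}
Hence (c) holds at stage $k+1$. For the new cubes this follows from the proposition, and for the others from (c) at stage $k$.

{\bf Step 3: the limit.} Let $\mathcal C_k$ be the total cost of $\mathcal Q_k$. It is finite for $k=k_0$. By \eqref{halve} and \eqref{sizes},
\begin{equation*}
\|z_{k+1}-z_k\|_{W^{\theta,1}}\leq2(\mathcal C_k-\mathcal C_{k+1}).
\end{equation*}
Therefore $\mathcal C_k$ decreases, and $z_k-z\to0$ in $W^{\theta,1}$ for some solenoidal $z=(U,\Sigma)$. The field $U$ belongs to $L^\infty\cap W^{\theta,1}$ and vanishes outside $\Omega$. By \eqref{dG}, $G_k\to G$ in $H^{N+4}$. By (a), $T_k\to T=\mathcal VU-G$ in $L^1_{loc}$. So the uniformly bounded fields $y_k$ converge in $L^1_{loc}$ to
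\begin{equation*}
y=z+(0,T)+\Phi(G)=(u,\sigma),\qquad u=u_\infty+U+v,\quad v=v(G).
\end{equation*}

The cubes of $\mathcal Q_k$ with label $1$ have total volume at most $2^{-k\alpha}\mathcal C_k$. On the other cubes we use (A3). This gives
\begin{equation*}
\int_\Omega|R(y_k)^\circ|dx\leq C2^{-k\alpha}\mathcal C_{k_0}+2^{-k\gamma/2}|\Omega|\longrightarrow0.
\end{equation*}
Outside $\Omega$ we have $R(y)=EI$. Consequently there is a bounded function $p$ such that
\begin{equation*}
u\otimes u+pI=\Sigma+T+(u_\infty+v)\otimes(u_\infty+v)\qquad\text{a.e. in }\R^3.
\end{equation*}
We take the divergence and use $\Div\Sigma=0$, \eqref{forced} and \eqref{V}:
\begin{equation*}
\Div(u\otimes u)+\nabla p=\Div(T+G)-(-\Delta)^sv-\nabla q=-(-\Delta)^s(U+v)-\nabla q.
\end{equation*}
Thus $u$ solves \eqref{FNS} with $P=p+q\in L^\infty$.

We have $|u|\leq\max\{2\sqrt E,|u_\infty|+1\}$. Since $U\in H^{\theta/2}\subset H^s$ has compact support and $v\in H^4$, conditions \eqref{FD} and \eqref{far} hold. Finally, \eqref{sizes} shows that $U-U_0$ is the curl of a field which vanishes outside $\Omega$ and is bounded by $8\cdot2^{-k_0}$. Hence $\|U-U_0\|_{H^{-1}}\leq C|\Omega|^{1/2}2^{-k_0}$, and \eqref{close} holds for large $k_0$.\qed

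\subsection{Liouville type theorems}
The following lemma is a standard energy argument. We include it for completeness.
\begin{lemma}\label{half}
Let $0<s<1$, and let $u$ be a bounded weak solution of \eqref{FNS} with $w=u-u_\infty\in\dot H^s\cap\dot H^{1/2}$. Then $w=0$.
\end{lemma}
{\bf Proof.} The space $L^\infty\cap\dot H^{1/2}$ is an algebra \cite{BCD}, so $\Div(w\otimes w)\in\dot H^{-1/2}$. By density we may test the equation with $w$. The term containing $u_\infty\cdot\nabla w$ vanishes by skew-symmetry, and we get
\begin{equation*}
\|w\|_{\dot H^s}^2=\langle w\otimes w,\nabla w\rangle.
\end{equation*}
Let $w_k$ be the sum of the Littlewood-Paley blocks of $w$ with indices between $-k$ and $k$. These fields are bounded in $L^\infty$ and converge to $w$ in $\dot H^{1/2}$. Hence $w_k\otimes w_k\rightharpoonup w\otimes w$ in $\dot H^{1/2}$, and $\nabla w_k\to\nabla w$ in $\dot H^{-1/2}$. Since $\langle w_k\otimes w_k,\nabla w_k\rangle=0$, we conclude that $w=0$.\qed

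{\bf Proof of Corollary \ref{coro}.} For $s<\frac12$, Theorem \ref{main} gives nonconstant solutions. For $s=\frac12$ we use Lemma \ref{half}. For $u_\infty=0$ and $\frac12<s\leq\frac56$ we use the results of \cite{Tan} stated in the introduction.

Let $u_\infty\neq0$ and $\frac12<s<1$, and put $w=u-u_\infty$. Since $\big||\xi|^{2s}+iu_\infty\cdot\xi\big|\geq|\xi|^{2s}$, the equation gives
\begin{equation*}
\|w\|_{\dot H^{r+2s-1}}\leq C\|w\otimes w\|_{\dot H^r}\leq C\|w\|_{L^\infty}\|w\|_{\dot H^r}\qquad\text{for }r\geq s.
\end{equation*}
By iteration $w$ is smooth. The theorem of \cite{LT} stated in the introduction now gives $w=0$.\qed

{\bf Proof of Theorem \ref{smooth}.} We have $u\in L^r$ with $r=\frac6{3-2s}\in(2,3)$. Let $\mathcal R_i$ be the Riesz transforms. The difference $P-\mathcal R_i\mathcal R_j(u_iu_j)$ is a harmonic tempered distribution, hence a polynomial. Its gradient lies in $\dot H^{-s}+\nabla L^{r/2}$, so it is constant, and we may assume $P=\mathcal R_i\mathcal R_j(u_iu_j)$. Since $u\in C^\infty\cap L^r$, the functions $(-\Delta)^su$ and $P$ are smooth. For every rectangular box $D$, the equation gives
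\begin{equation}\label{flux}
\langle\mathbf 1_Du,u\rangle_{\dot H^s}=\int_Du\cdot(-\Delta)^su\,dx=-\int_{\partial D}\Big(P+\frac{|u|^2}2\Big)u\cdot n\,dS.
\end{equation}
Here we use that the characteristic function of a half-space is a bounded multiplier on $\dot H^s$ for $s<\frac12$ (see \cite{Str} for $H^s$; the homogeneous version follows by scaling). In particular, $\mathbf 1_Du$ is bounded in $\dot H^s$ uniformly in $D$.

We now look for planes on which the flux is small. Put $a(t)=\|u(\cdot,t)\|_{L^3(\R^2)}$, where $t=x_3$. The low-frequency part of $u$ lies in $L^r\cap L^\infty\subset L^3$. The high-frequency part lies in $L^2(\R;H^s(\R^2))$, and $H^s(\R^2)\subset L^3(\R^2)$ because $s\geq\frac13$. Hence $a\in L^2(\R)+L^3(\R)$. With $X=L^{3/2}(\R^2)$, it follows that
\begin{equation*}
\mathbf 1_{\{a>1\}}\,u\otimes u\in L^1(\R;X),\qquad\mathbf 1_{\{a\leq1\}}\,u\otimes u\in L^{3/2}(\R;X).
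\end{equation*}
The operator $\mathcal R_i\mathcal R_j$ is bounded on $L^{3/2}(\R;X)$. As a convolution in $t$, it has an operator-valued kernel $k(t)$ with
\begin{equation*}
\|k'(t)\|_{X\to X}\leq C\int_{\R^2}(|x'|+|t|)^{-4}dx'\leq Ct^{-2}.
\end{equation*}
By the vector-valued Calder\'on-Zygmund theorem \cite{BCP}, these two facts imply that it maps $L^1(\R;X)$ to $L^{1,\infty}(\R;X)$. So for each $l\in\mathbb N$, the set of $t$ for which $a(t)+\|P(\cdot,t)\|_X>1/l$ has finite measure. The same holds in the other two coordinate directions.

We can therefore choose a box $D_l\supset\{|x|<l\}$ such that $\|u\|_{L^3}+\|P\|_{L^{3/2}}\leq1/l$ on each of its faces. For these boxes the right side of \eqref{flux} tends to $0$. Since $\mathbf 1_{D_l}u\rightharpoonup u$ in $\dot H^s$, the left side tends to $\|u\|_{\dot H^s}^2$. Hence $u\equiv0$.\qed

\end{document}
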